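\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\carr}{\mathtt{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wind}{wind}

\title{Counting double-dimer loops with R-charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Two independent random perfect matchings of a planar bipartite graph form a collection of loops. Douglas, Kenyon, Ovenhouse, Panitch and Tata conjectured that the honeycomb lattice has on average exactly $1/27$ loops per vertex, and found numerically the value $1/16$ for the square lattice. We prove both statements. They follow from an exact formula for the expected number of loops on any weighted planar bipartite graph, in which the edge probabilities play the role of an R-charge. For periodic graphs the density of loops is at least an explicit cubic polynomial in the edge probabilities, with equality precisely when this R-charge is consistent.
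\end{abstract}
\maketitle

\section{Introduction}

If $M$ and $M'$ are perfect matchings of a finite graph, the edges that belong to exactly one of them form disjoint loops. When the graph is planar and bipartite and the matchings are independent and random, this is the double-dimer model. Its large loops have been studied extensively because of their conformal invariance \cite{Kloops,Dub,BC}.

Much less is known about the number of loops. The probability of any given loop can be computed from determinants, but one has to add these probabilities over loops of all shapes and sizes. Douglas, Kenyon, Ovenhouse, Panitch and Tata \cite{DKOPT} used a quantum deformation of the model to express the density of loops on the honeycomb lattice as an infinite series. Numerically its value could not be told apart from $1/27$, and they conjectured that this is exact. For the square lattice they found $1/16$ in the same way, and they pointed out that there was no explanation for the simplicity of these numbers.

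In this paper we prove that both values are exact, and we give a formula for arbitrary graphs and weights. The tool comes from the algebraic theory of dimer models. There one studies R-charges, which assign an angle to every edge in such a way that each vertex becomes a polygon inscribed in a unit circle. An R-charge is called consistent if these polygons fit together without curvature. Bocklandt \cite{Boc} used this geometry, and a family of perfect matchings $\cP_\theta$ derived from it, to compare several notions of consistency.

We apply the same construction to the edge probabilities $p_e$ of the random matching. They always define polygons, but in general a curvature $\kappa_f$ is left at each face $f$. If $h$ denotes the height function, then for every finite planar bipartite graph
\[
\E[\text{number of loops}]=\sum_{v}\ \sum_{\substack{\{e,e',e''\}\\ \text{at } v}}p_ep_{e'}p_{e''}\;+\;2\Var\Big(\sum_f\kappa_fh(f)\Big),
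\]
where the inner sum runs over the sets of three distinct edges at $v$. There is a similar formula for the ergodic Gibbs measures of interior slope on any periodic graph. Its second term vanishes exactly when the R-charge is consistent. This is the case for the honeycomb and square lattices, where the first term gives $(1/3)^3=1/27$ and $4\cdot(1/4)^3=1/16$ per vertex. It is also the case for all periodic isoradial graphs with their critical weights. The density of loops is then, up to a constant factor, the trial $a$-function of the associated gauge theory.

We begin with preliminaries on height functions and dimer measures. The next two sections introduce the two ingredients of the proof, a Gauss--Bonnet formula for R-charges and a family of uncorrelated signed areas. We then prove the formula, first for finite and then for periodic graphs, and determine when its second term vanishes. The last section collects the results.

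\section{Acknowledgements}

Several ideas used below are due to others. Counting loops by giving them random orientations and adding turning angles goes back to Baxter, Kelland and Wu \cite{BKW}. The second moment we compute corresponds to the second derivative in the quantum parameter used in \cite{DKOPT}. The antisymmetric form in section \ref{areas} is, up to normalization, the local expression for the Poisson pairing of Goncharov and Kenyon \cite{GK}. The inscribed polygons and the matchings $\cP_\theta$ are taken from \cite{Boc}, and the relation between angles and edge probabilities on isoradial graphs is Kenyon's \cite{Kcrit}.

\section{Preliminaries}

\subsection{Graphs and heights}

A \emph{graph} will be a connected bipartite graph embedded in the plane, possibly with multiple edges. It is either finite or \emph{periodic}. The latter means that it is invariant, with its colouring, under the translations by $\Z^2$, that the quotient is finite, and that every face is bounded by a simple cycle. In the periodic case $V_0$ denotes a set of representatives for the orbits of vertices.

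We direct each edge $e$ from its black end $b(e)$ to its white end $w(e)$. In sums over the boundary $\partial f$ of a face, an edge with $f$ on both sides is counted twice.

A real function $\alpha$ on the edges is \emph{closed} if its values at each vertex add up to zero. A closed function has a \emph{height function} $h$ on the faces, determined up to a constant by
\[
\alpha(e)=h(\text{face to the left of }e)-h(\text{face to the right of }e).
\]
We write $\alpha=dh$. On a finite graph we take $h=0$ on the unbounded face.

\subsection{Dimer measures}

Let $G$ be a finite graph with weights $c_e\ge0$, such that some perfect matching has positive weight $\prod_{e\in M}c_e$. The \emph{dimer measure} chooses a perfect matching $M$ with probability proportional to its weight. We write $p_e$ for the probability that $e\in M$, and $M_v$ for the edge of $M$ at the vertex $v$. The function
\[
X=\one_M-p
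\]
is closed and has mean zero. We denote its height function by $h_M$. For each edge $e$, the covariance $C_e(x)=\E[X(e)X(x)]$ is a closed function of $x$.

\begin{theorem}[Kenyon \cite{Kloc}]
Let $K_e=\pm c_e$ be the weights with Kasteleyn signs and let $K^{-1}$ be the inverse of the Kasteleyn matrix. For distinct edges $e,x$ we have
\begin{equation}\label{cov}
C_e(x)=-K_eK_x\,K^{-1}(w(e),b(x))\,K^{-1}(w(x),b(e)).
\end{equation}
\end{theorem}

If $e_1,\dots,e_k$ are the edges at a vertex $v$, we put
\[
\tau_v=\sum_{i<j<l}p_{e_i}p_{e_j}p_{e_l}.
\]
Thus $6\tau_v$ is the probability that three independent matchings use three different edges at $v$.

\subsection{Loops}

Throughout, $M'$ is an independent copy of $M$ and $X'=\one_{M'}-p$. A \emph{loop} is a cycle in the symmetric difference of $M$ and $M'$, so an edge used by both matchings is not a loop. The number of loops is denoted by $L$.

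We orient each loop by following $M$ from black to white and $M'$ from white to black. Put $\epsilon(\gamma)=1$ if the loop $\gamma$ runs anticlockwise and $\epsilon(\gamma)=-1$ otherwise. The winding number $\wind(\gamma,f)$ equals $\epsilon(\gamma)$ for the faces inside $\gamma$ and $0$ for the others. On a finite graph
\begin{equation}\label{wind}
h_M(f)-h_{M'}(f)=\sum_\gamma\wind(\gamma,f).
\end{equation}

\begin{lemma}\label{signs}
On a finite graph, $T=\sum_\gamma\epsilon(\gamma)$ satisfies $\E T^2=\E L$.
\end{lemma}
\begin{proof}
Exchanging $M$ and $M'$ along one loop reverses that loop and preserves the product of their weights. So, conditionally on $\one_M+\one_{M'}$, the signs $\epsilon(\gamma)$ are independent and uniform.
\end{proof}

\section{R-charges and curvature}

The numbers $\carr_e=2p_e$ add up to $2$ at every vertex. This is the first of the two conditions for a consistent R-charge. They are stated in \cite{Boc} for the dual quiver, and for our graphs they read as follows.

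\begin{definition}
A positive function $\carr$ on the edges is a \emph{consistent R-charge} if
\begin{itemize}
\item[R1] $\sum_{e\ni v}\carr_e=2$ for every vertex $v$,
\item[R2] $\sum_{e\in\partial f}(1-\carr_e)=2$ for every face $f$.
\end{itemize}
For a random matching with edge probabilities $p$, the \emph{curvature} of a face is
\[
\kappa_f=1-\sum_{e\in\partial f}\big(\tfrac12-p_e\big).
\]
\end{definition}

So $\carr=2p$ satisfies R2 if and only if all curvatures vanish.

We measure angles in full turns, and let the edge $e$ occupy an angle $p_e$ at each of its ends. The angle at $v$ from an edge $e$ to a different edge $e'$ is then
\[
\angle_v(e,e')=\tfrac12p_e+\sum_xp_x+\tfrac12p_{e'},
\]
where $x$ runs over the edges strictly between $e$ and $e'$ in anticlockwise order. Since $\angle_v(e,e')+\angle_v(e',e)=1$, the \emph{turning angle}
\[
t_v(e,e')=\tfrac12-\angle_v(e,e'),\qquad t_v(e,e)=0,
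\]
is antisymmetric.

\begin{lemma}[Gauss--Bonnet]\label{GB}
For every loop $\gamma$,
\[
\epsilon(\gamma)=\sum_{b\in\gamma}t_b(M_b,M'_b)-\sum_{w\in\gamma}t_w(M_w,M'_w)+\sum_f\kappa_f\wind(\gamma,f),
\]
where $b$ and $w$ run over the black and the white vertices of $\gamma$.
\end{lemma}
\begin{proof}
Reversing $\gamma$ changes the sign of every term, so we may assume that it runs anticlockwise. Let $e_v^+$ and $e_v^-$ be its outgoing and incoming edges at $v$. The first two sums together are $\sum_{v\in\gamma}t_v(e_v^+,e_v^-)$, and $\angle_v(e_v^+,e_v^-)$ is the interior angle at $v$.

Suppose that $\gamma$ has length $n$, and that $n_0$ vertices, $n_1$ edges and $n_2$ faces lie strictly inside it. Give the corner between consecutive edges $e,e'$ the angle $(p_e+p_{e'})/2$. The corners at a vertex add up to $1$. The corners of a face $f$ add up to $\sum_{e\in\partial f}p_e=\kappa_f-1+\frac12|\partial f|$. Adding all corners inside $\gamma$ in these two ways gives
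\[
n_0+\sum_{v\in\gamma}\angle_v(e_v^+,e_v^-)=\sum_{f\text{ inside}}\kappa_f-n_2+n_1+\frac n2 .
\]
The lemma follows because $n_0-n_1+n_2=1$.
\end{proof}

\section{Signed areas}\label{areas}

Number the edges at a vertex $v$ as $e_1,\dots,e_k$ in anticlockwise order. For closed functions $\alpha,\beta$ we define
\[
A_v(\alpha,\beta)=\frac12\sum_{i,j}\sgn(j-i)\,\alpha(e_i)\beta(e_j).
\]
This form is bilinear and antisymmetric. Let $\alpha=dh$ and $\beta=dg$, and let $f_j$ be the face between $e_j$ and $e_{j+1}$, with indices modulo $k$. Then $\alpha(e_j)=\pm(h(f_j)-h(f_{j-1}))$, where the sign depends only on the colour of $v$, and likewise for $\beta$. Substitution gives
\begin{equation}\label{shoelace}
A_v(\alpha,\beta)=\frac12\sum_{j}\big(h(f_{j-1})g(f_j)-h(f_j)g(f_{j-1})\big).
\end{equation}
This is the signed area of the polygon with corners $(h(f_j),g(f_j))$. In particular it does not depend on the choice of $e_1$.

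\begin{lemma}\label{stokes}
Let $\alpha=dh$ and $\beta=dg$ be closed functions.
\begin{enumerate}
\item On a finite graph, $\sum_vA_v(\alpha,\beta)=0$.
\item The same holds on a periodic graph if $\alpha$ and $\beta$ are $O(r^{-2})$ at distance $r$ from the origin.
\item If the graph, $\alpha$ and $\beta$ are periodic, then $\sum_{v\in V_0}A_v(\alpha,\beta)=\det(u,u')$. Here $u,u'\in\R^2$ are the \emph{slopes} of $h$ and $g$, that is, their increments under the two generators of $\Z^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In \eqref{shoelace} each edge contributes opposite terms at its two ends. This proves (1).

In case (2) the series converges absolutely. Summing along shortest paths in the dual graph shows that $h$ and $g$ are bounded, so the term of an edge at distance $r$ is $O(r^{-2})$. In the sum over the vertices in $[-r,r]^2$ only the $O(r)$ edges leaving this square survive. Hence that sum tends to $0$.

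For (3), extend $(h,g)$ from the vertices of the dual graph to a piecewise smooth map $\R^2\to\R^2$ that sends dual edges to segments and differs from a linear map by a periodic one. Then $A_v(\alpha,\beta)$ is the integral of the Jacobian over the dual face of $v$. The integral over a fundamental domain is the determinant of the linear map.
\end{proof}

From now on $A_v$ without arguments stands for the random variable $A_v(X,X')$. The next lemma is the reason for using the edge probabilities as angles.

\begin{lemma}\label{turn}
We have $A_v=t_v(M_v,M'_v)$ and $\E A_v^2=\tau_v/2$.
\end{lemma}
\begin{proof}
Write $p_i=p_{e_i}$ and put
\[
s(i,j,l)=\sgn(j-i)+\sgn(l-j)+\sgn(i-l).
\]
This is $1$ if $e_i,e_j,e_l$ are distinct and in anticlockwise order, $-1$ if they are distinct and in clockwise order, and $0$ otherwise. If $M_v=e_i$ and $M'_v=e_j$, bilinearity gives
\[
2A_v=\sgn(j-i)-\sum_lp_l\sgn(l-i)-\sum_lp_l\sgn(j-l)=\sum_lp_l\,s(i,j,l).
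\]
For $i=j$ this is zero. For $i\ne j$ it is $\angle_v(e_j,e_i)-\angle_v(e_i,e_j)=2t_v(e_i,e_j)$.

Now let $i,j,l,m$ be independent random indices with distribution $p$. The last display shows that $4\E A_v^2=\E[s(i,j,l)s(i,j,m)]$. The definition of $s$ gives the identity
\[
s(i,j,l)=s(i,j,m)+s(j,l,m)+s(l,i,m).
\]
Multiply it by $s(i,j,l)$ and take expectations. The left side becomes $6\tau_v$. By cyclic symmetry each of the three terms on the right becomes $4\E A_v^2$.
\end{proof}

\begin{lemma}\label{orth}
If $v\ne v'$ have the same colour, then $\E[A_vA_{v'}]=0$.
\end{lemma}
\begin{proof}
For any two vertices, the independence of $X$ and $X'$ gives
\begin{equation}\label{AA}
\E[A_vA_{v'}]=\frac12\sum_{i,j}\sgn(j-i)\,A_{v'}(C_{e_i},C_{e_j}),
\end{equation}
where $e_1,\dots,e_k$ are the edges at $v$. Suppose that $v$ and $v'$ are distinct black vertices. An edge $x$ at $v'$ differs from all $e_i$, so by \eqref{cov}
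\[
C_{e_i}(x)=-\big(K_{e_i}K^{-1}(w(e_i),v')\big)\cdot\big(K_xK^{-1}(w(x),v)\big).
\]
Hence the restrictions of the $C_{e_i}$ to the edges at $v'$ are multiples of a single function. As $A_{v'}$ is antisymmetric, every term in \eqref{AA} vanishes. The argument for white vertices is the same.
\end{proof}

\section{Finite graphs}

\begin{theorem}\label{finite}
Let $G$ be a finite graph with a dimer measure, and let $\Phi(M)=\sum_f\kappa_fh_M(f)$. Then
\[
\E L=\sum_v\tau_v+2\Var\Phi .
\]
\end{theorem}
\begin{proof}
Add lemma \ref{GB} over all loops. A vertex that is not on a loop has turning angle zero, so \eqref{wind} and lemma \ref{turn} give
\begin{equation}\label{split}
T=U+\Phi(M)-\Phi(M'),\qquad U=\sum_bA_b-\sum_wA_w .
\end{equation}
Since $U$ is bilinear in the independent centred variables $X$ and $X'$, it is orthogonal to every function of $M$ alone or of $M'$ alone. Also $\E\Phi=0$. By lemma \ref{signs} we therefore have $\E L=\E U^2+2\Var\Phi$.

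By lemma \ref{stokes}(1) we can eliminate one colour: $U=2\sum_bA_b$. Lemmas \ref{orth} and \ref{turn} then give $\E U^2=2\sum_b\tau_b$. Eliminating the other colour gives $\E U^2=2\sum_w\tau_w$. The average of these two expressions is $\sum_v\tau_v$.
\end{proof}

\begin{example}
The graph of the cube has $9$ perfect matchings. For the uniform measure $p_e=1/3$, $\tau_v=1/27$ and $\kappa_f=1/3$. The values of $3\Phi$ on the matchings are $0,\pm1,\pm1,\pm2,\pm3$, so $\Var\Phi=10/27$. The theorem gives $\E L=8/27+20/27=28/27$. A direct count gives $84$ loops in the $81$ ordered pairs of matchings, which agrees.
\end{example}

\begin{remark}
Take $n$ independent matchings $M^1,\dots,M^n$ and put $T_n=\sum_{a<a'}T(M^a,M^{a'})$. The terms $U$ of different pairs are orthogonal, and $\Phi(M^a)$ occurs with coefficient $n+1-2a$. So \eqref{split} also gives
\[
\E T_n^2=\binom n2\sum_v\tau_v+\frac{n^3-n}{3}\Var\Phi .
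\]
The number $T_n$ is the exponent of $q$ in Robert's state sum for $\mathfrak{sl}_n$ webs \cite{Rob}.
\end{remark}

\section{Periodic graphs}

Let $\Gamma$ be a periodic graph with positive periodic weights. A probability measure on its perfect matchings is a \emph{Gibbs measure} if, given the state of all but finitely many edges, the possible completions have probability proportional to their weight. The mean slopes of the translation invariant Gibbs measures, relative to a fixed periodic matching, fill a convex polygon. We call a Gibbs measure $\mu$ \emph{interior} if it is ergodic under $\Z^2$ and its slope lies in the interior of this polygon. These are the liquid and gaseous phases of \cite{KOS}. We need three of their properties.

\begin{theorem}[Kenyon--Okounkov--Sheffield, Sheffield]
An interior Gibbs measure satisfies the following.
\begin{itemize}
\item[G1] Formula \eqref{cov} holds for suitable numbers $K_e$ and $K^{-1}(w,b)$.
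\item[G2] $C_e(x)=O(r^{-2})$, where $r$ is the distance between $e$ and $x$.
\item[G3] Every tail event has probability $0$ or $1$.
\end{itemize}
\end{theorem}

For G1 and G2 see \cite[\S\S3--4]{KOS}. Property G3 is the extremality statement in \cite[Theorem 9.1.1]{Shef}.

The quantities $p$, $\tau_v$, $\kappa_f$ and $A_v$ are defined as before, and lemmas \ref{GB}, \ref{turn} and \ref{orth} hold with the same proofs.

Let $Q_N$ be the open square $(0,N)^2$ and let $L_N$ be the number of loops contained in it. Write $|\gamma_v|$ for the length of the loop through $v$, with $|\gamma_v|=\infty$ if there is none. The \emph{density of loops} per fundamental domain is
\[
\rho=\sum_{v\in V_0}\E\frac1{|\gamma_v|}=\lim_{N\to\infty}\frac{\E L_N}{N^2}.
\]
Loops longer than $\ell$ contribute at most $1/\ell$ per vertex. So one obtains the same density from any sequence of finite graphs, planar or toroidal, whose dimer measures converge locally to $\mu$ around all but a vanishing proportion of the vertices.

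Let $F_N$ be the set of faces whose closure lies in $Q_N$, and let $E_N$ and $V_N$ be the sets of their edges and vertices. A cycle in $Q_N$ encloses only faces from $F_N$, and its edges belong to $E_N$. Let $\cF_N$ be the $\sigma$-algebra generated by the states of the edges outside $E_N$. Normalize $h_M$ at some face outside $F_N$ and put
\[
\Phi_N=\sum_{f\in F_N}\kappa_fh_M(f),\qquad \Psi_N=\Phi_N-\E[\Phi_N\mid\cF_N],\qquad\sigma_N^2=\frac{\E\Psi_N^2}{N^2}.
\]
Two matchings that agree outside $E_N$ have the same heights outside $F_N$. Hence $\Psi_N$ does not depend on the face chosen for the normalization.

\begin{lemma}\label{UN}
Let $U_N=\sum_{b\in V_N}A_b-\sum_{w\in V_N}A_w$. Then $N^{-2}\,\E U_N^2\to\sum_{v\in V_0}\tau_v$.
\end{lemma}
\begin{proof}
By \eqref{AA} and G2 we have $\E[A_vA_{v'}]=O(r^{-4})$ for vertices at distance $r$. The limit therefore exists and equals $\sum_{v\in V_0}(S_v^+-S_v^-)$. Here $S_v^+$ and $S_v^-$ are the sums of $\E[A_vA_{v'}]$ over all $v'$ of the same and of the opposite colour as $v$.

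Lemma \ref{stokes}(2), applied to each term of \eqref{AA}, gives $S_v^++S_v^-=0$. Lemmas \ref{orth} and \ref{turn} give $S_v^+=\tau_v/2$.
\end{proof}

By a \emph{local quantity} we mean a function $g$ of a measure on matchings that is a polynomial in the probabilities of finitely many events, each depending on finitely many edges. For $z\in\Z^2$ we write $g_z$ for the same polynomial in the events translated by $z$. Let $\nu_N=\mu(\,\cdot\mid\cF_N)$, which is a random measure.

\begin{lemma}\label{local}
For every local quantity $g$ and every $\delta>0$ there is an $r$ such that $\E|g_z(\nu_N)-g(\mu)|<\delta$ whenever $Q_N$ contains the disc of radius $r$ around $z$.
\end{lemma}
\begin{proof}
Polynomials are Lipschitz on the unit cube, so it is enough to treat the probability of a single event $B$. Let $\mathcal T_s$ be generated by the edges at distance at least $s$ from the origin. By backward martingale convergence and G3, $\mu(B\mid\mathcal T_s)\to\mu(B)$ in $L^1$.

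If $r-s$ exceeds a constant that depends only on $\Gamma$, then $\cF_N$ is contained in the translate of $\mathcal T_s$ by $z$. The lemma follows because $\mu$ is translation invariant and conditional expectation is a contraction in $L^1$.
\end{proof}

\begin{theorem}\label{periodic}
For an interior Gibbs measure, $\sigma_N^2$ converges to $\sigma^2=\sup_N\sigma_N^2$, and
\[
\rho=\sum_{v\in V_0}\tau_v+2\sigma^2 .
\]
\end{theorem}
\begin{proof}
Put $\Delta=\rho-\sum_{v\in V_0}\tau_v$. It is enough to show that $\Delta\le2\liminf\sigma_N^2$, and that $\Delta\ge2\sigma_m^2$ for every $m$.

{\bf The upper bound.}
Let $T$ be the sum of $\epsilon(\gamma)$ over the loops in $Q_N$, and let
\[
S=U_N+\Psi_N(M)-\Psi_N(M').
\]
Exchange $M$ and $M'$ along a loop $\gamma$ in $Q_N$. This does not affect the edges outside $E_N$, so it does not change the conditional expectations in $\Psi_N$. By lemmas \ref{GB} and \ref{turn} it changes $S$ by $-2\epsilon(\gamma)$, and it changes $T$ by the same amount. So $S-T$ is invariant under all these exchanges.

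By the Gibbs property, conditionally on the orbit of $(M,M')$ under the exchanges, the signs of the loops in $Q_N$ are independent and uniform. Hence $\E[T(S-T)]=0$ and $\E T^2=\E L_N$. The three terms of $S$ are orthogonal, as in the proof of theorem \ref{finite}, so
\[
\E L_N=\E T^2\le\E S^2=\E U_N^2+2N^2\sigma_N^2 .
\]
Divide by $N^2$ and apply lemma \ref{UN}.

{\bf The lower bound.}
On the edges of $E_N$, the measure $\nu=\nu_N$ is the dimer measure of a finite plane graph $G$. Its vertices are those of $V_N$ that are not covered by an edge outside $E_N$, and its edges are those of $E_N$ between them. If $G$ is disconnected, we join its components by edges of weight zero, keeping it plane and bipartite. All faces of $F_N$, except for those within a bounded distance of $\partial Q_N$, are faces of $G$. Theorem \ref{finite} gives
\begin{equation}\label{onG}
\E_{\nu\times\nu}L=\sum_v\tau^\nu_v+2\Var_\nu\Phi^\nu,
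\end{equation}
where the superscript means that the edge probabilities of $\nu$ are used.

Take the expectation over $\nu$ and divide by $N^2$. By lemma \ref{local} the first term on the right tends to $\sum_{v\in V_0}\tau_v$. The left side tends to $\rho$. Indeed, the $\nu\times\nu$-probability that a given vertex lies on a loop of a given length is a local quantity, and there are at most $|V_N|/\ell$ loops longer than $\ell$. We conclude that
\begin{equation}\label{limit}
2N^{-2}\,\E\Var_\nu\Phi^\nu\longrightarrow\Delta .
\end{equation}

Now fix $m$. Consider the squares $Q_m+z\subset Q_N$ with $z\in m\Z^2$, leaving out those within a bounded distance of $\partial Q_N$. There are $(1+o(1))N^2/m^2$ of them, and their edge sets $E_m+z$ have no vertices in common. Condition $\nu$ on all edges outside these sets. The matchings in the different squares then become independent, each distributed according to its weight. As $\Phi^\nu$ is an affine function of $\one_M$, its conditional variance is a sum over the squares. Conditioning does not increase the variance on average, so
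\[
\Var_\nu\Phi^\nu\ge\sum_zg_z(\nu),\qquad g(\nu)=\E_\nu\Var_\nu\Big(\sum_{f\in F_m}\kappa_f^\nu\,h_M(f)\;\Big|\;\cF_m\Big).
\]
Here we used that changing a matching inside $E_m$ changes its heights only on $F_m$, and by the same amounts in $G$ as in $\Gamma$.

The conditional law in the definition of $g$ is prescribed by the weights and by the states of the finitely many edges outside $E_m$ that meet $V_m$. The curvatures $\kappa_f^\nu$ are affine in the edge probabilities. So $g$ is a local quantity, and $g(\mu)=m^2\sigma_m^2$. Lemma \ref{local} and \eqref{limit} now give $\Delta\ge2\sigma_m^2$.
\end{proof}

\begin{remark}
The proof makes no assumption about infinite paths in the symmetric difference of $M$ and $M'$. Apart from translation invariance and the Gibbs property, it uses only G1--G3.
\end{remark}

\section{Consistent R-charges}

\begin{theorem}\label{consistent}
Let $\mu$ be an interior Gibbs measure for which every edge has positive probability. Then $\rho\ge\sum_{v\in V_0}\tau_v$, and equality holds if and only if $\carr=2p$ is a consistent R-charge.
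\end{theorem}
\begin{proof}
By theorem \ref{periodic} we have to show that $\sigma^2=0$ if and only if all curvatures vanish.

{\bf Sufficiency.}
If all $\kappa_f$ are zero, then so are all $\Phi_N$.

{\bf Necessity.}
Suppose that $\kappa_f\ne0$. By lemma \ref{local} we can translate $f$ and choose $N$ such that $f$ is a face of the finite graph $G$ from the previous proof and such that, with positive probability, $p_e^\nu>0$ for all $e\in\partial f$. We fix such a $\nu$. On $\partial f$ we then also have $p_e^\nu<1$.

Choose a perfect matching $M_0$ of $G$ and write $p^\nu=\one_{M_0}+dh$. Change the single value $h(f)$ slightly, so that it is not congruent modulo $1$ to the value at any other face. The function $p'=\one_{M_0}+dh$ still takes values in $[0,1]$, and it vanishes wherever $p^\nu$ does.

For $y\in\R$ the function $\one_{M_0}+d\lfloor h+y\rfloor$ is integral, adds up to $1$ at each vertex, and differs from $p'$ by less than $1$ on each edge. It is therefore a perfect matching of positive weight. When $y$ passes $-h(f)$, only the height of $f$ changes. So two matchings of positive $\nu$-probability have values of $\Phi_N$ that differ by $\kappa_f$. Hence $\sigma^2\ge\sigma_N^2>0$.
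\end{proof}

\begin{corollary}\label{lattices}
For an interior Gibbs measure on the unweighted honeycomb lattice, with probabilities $p_1,p_2,p_3$ for the three types of edges, the number of loops per vertex is
\[
p_1p_2p_3 .
\]
On the unweighted square lattice, with probabilities $p_1,\dots,p_4$ for the four edges at a black vertex, it is
\[
p_1p_2p_3+p_1p_2p_4+p_1p_3p_4+p_2p_3p_4 .
\]
For the measures of maximal entropy these numbers are $1/27$ and $1/16$.
\end{corollary}
\begin{proof}
Let $\Z^2$ act by all translations that preserve the colouring. A hexagon has two edges of each type, so $\kappa=1-(3-2)=0$. A square has one edge of each type, so $\kappa=1-(2-1)=0$. In both cases $\sigma^2=0$. For the measures of maximal entropy the $p_i$ are equal by symmetry.
\end{proof}

\begin{remark}
The value $1/27$ is the one conjectured in \cite{DKOPT}, and $1/16$ is the one found there numerically.
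\end{remark}

\begin{remark}\label{iso}
Let $\carr$ be a periodic consistent R-charge with all $\carr_e<1$. This is the same as a periodic isoradial embedding. For the critical weights $2\sin(\pi\carr_e/2)$ there is a liquid Gibbs measure with $p_e=\carr_e/2$, see \cite{Kcrit,dT}. So theorem \ref{consistent} gives the density of loops on every periodic isoradial graph as a cubic polynomial in its angles.
\end{remark}

In the consistent case the density also has a description in terms of slopes. Assume that all vertices have degree at least $3$. We recall the construction from \cite{Boc}. Replace each vertex by a polygon inscribed in a unit circle, in which the side dual to $e$ stands on an arc of length $\pi\carr_e$. By R2 these polygons glue together to a Euclidean plane. The group $\Z^2$ acts on it freely by orientation preserving isometries, hence by translations.

At each vertex the circle of directions is now divided into arcs, one for each edge, in anticlockwise order. The two arcs of an edge differ by a rotation over $\pi$. So for all but finitely many directions $\theta$, the edges whose arc at the black end contains $\theta$ form a periodic perfect matching $\cP_\theta$. Let $u(\theta)\in\R^2$ be the slope of its height function.

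\begin{theorem}\label{triangle}
Let $\mu$ be an interior Gibbs measure on a periodic graph with all degrees at least $3$, and suppose that $2p$ is a consistent R-charge. If $\theta_1,\theta_2,\theta_3$ are independent uniform directions, then
\[
\rho=\tfrac23\,\E\big[\text{area of the triangle with corners }u(\theta_1),u(\theta_2),u(\theta_3)\big].
\]
\end{theorem}
\begin{proof}
Let $n$ be the number of vertices in $V_0$ at which the matchings $\cP_{\theta_1},\cP_{\theta_2},\cP_{\theta_3}$ use three different edges. An edge $e$ lies in $\cP_{\theta_i}$ with probability $p_e$. By theorem \ref{consistent} we get $\E n=6\sum_{v\in V_0}\tau_v=6\rho$.

Relabel the directions so that they are in anticlockwise order, and put $\alpha=\one_{\cP_{\theta_2}}-\one_{\cP_{\theta_1}}$ and $\beta=\one_{\cP_{\theta_3}}-\one_{\cP_{\theta_1}}$. If the three matchings use the edges $e_i,e_j,e_l$ at $v$, then $A_v(\alpha,\beta)=\frac12s(i,j,l)$, with $s$ as in lemma \ref{turn}. When these edges are distinct they are in anticlockwise order, whatever the colour of $v$. Lemma \ref{stokes}(3) therefore gives
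\[
\tfrac12n=\det\big(u(\theta_2)-u(\theta_1),\,u(\theta_3)-u(\theta_1)\big).
\]
So $n$ is four times the area of the triangle.
\end{proof}

\begin{remark}
The polynomial $\sum_v\tau_v$ is familiar from gauge theory. Newton's identity $6\tau_v=1-3\sum_{e\ni v}p_e^2+2\sum_{e\ni v}p_e^3$ and Euler's formula on the torus give
\[
12\sum_{v\in V_0}\tau_v=\#\{\text{faces}\}+\sum_e(\carr_e-1)^3 ,
\]
where faces and edges are counted modulo $\Z^2$. The right side is the anomaly $\operatorname{Tr}\carr^3$, which is $32/9$ times the trial $a$-function. Its expression through areas of triangles is known \cite{BPT,Gul}. The new part of theorem \ref{triangle} is that this number counts loops. For the measures of remark \ref{iso}, maximizing $a$, as one does to compute Sasaki--Einstein volumes \cite{BZ}, is thus the same as maximizing the density of loops.
\end{remark}

\section{Summary}

For finite graphs, theorem \ref{finite} gives the following.

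\begin{theorem}
On a finite planar bipartite graph with any dimer measure, the expected number of double-dimer loops is
\[
\sum_v\tau_v+2\Var\Big(\sum_f\kappa_fh_M(f)\Big).
\]
\end{theorem}

For periodic graphs, theorems \ref{periodic} and \ref{consistent} and corollary \ref{lattices} combine to the following.

\begin{theorem}
For an interior Gibbs measure on a periodic planar bipartite graph, the density of loops is $\rho=\sum_{v\in V_0}\tau_v+2\sigma^2$. If all edge probabilities are positive, these conditions are equivalent:
\begin{enumerate}
\item $\rho=\sum_{v\in V_0}\tau_v$.
\item All curvatures $\kappa_f$ vanish.
\item $2p$ is a consistent R-charge.
\end{enumerate}
They hold for the unweighted honeycomb and square lattices, whose measures of maximal entropy have exactly $1/27$ and $1/16$ loops per vertex.
\end{theorem}

\end{document}
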